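\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\cm}{\mathcal M}
\newcommand{\cmbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bt}{\mathbf t}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the tautological groups of $\cmbar_{g,n}$ in dimension at most eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

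Graber and Vakil \cite{gv1} showed that $R_0(\cmbar_{g,n})\cong\Q$. We extend
their theorem to cycles of higher dimension:

\begin{thm}\label{main}
Let $k\le 8$. The cycle class map
$$R_k(\cmbar_{g,n})\longrightarrow H_{2k}(\cmbar_{g,n},\Q)$$
is surjective, and it is an isomorphism unless $k=8$, $g=2$ and $n\ge 14$. In
that case its kernel is a direct sum of $\binom n{14}$ copies of $\cK$, where
$\cK$ is the span of the $\fS_{14}$-orbit of one explicit class
$Q\in R_8(\cmbar_{2,14})$.
\end{thm}

The class $Q$ is the homologically trivial combination of boundary strata found
by Canning, Kong, Pandharipande, Petersen, Pixton and Schmitt
\cite[Definition 1.1]{ckp}. They show that a conjecture of Harder implies
$Q\neq0$. If $Q\ne0$, then Theorem \ref{main} gives the best possible bound in
every genus $g\ge2$: it is $k\le7$ for $g=2$, and $k\le 8$ for each $g\ge3$
(Remark \ref{sharp}). The nonvanishing of $Q$ is neither proved here nor used in
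the proof of the theorem.

\subsection{Background on tautological cycles}
We work over $\C$, and all Chow and homology groups have rational coefficients.
A stable graph $\Gamma$ determines a product $\cmbar_\Gamma$ of moduli spaces and
a gluing map $\cmbar_\Gamma\to\cmbar_{g,n}$. The tautological ring is spanned by
the pushforwards of monomials in $\psi$- and $\kappa$-classes, and $R_k$ is its
part of dimension $k$. A class on $\cmbar_\Gamma$ is tautological if it is a sum
of exterior products of tautological classes. Put
$$N_k(g,n)=\ker\big(R_k(\cmbar_{g,n})\to H_{2k}(\cmbar_{g,n})\big).$$
A Chow class is \emph{minimal} if its pullback to $\cmbar_\Gamma$ vanishes for
every graph with one edge. The map forgetting the marking $i$ is $\pi_i$. For
$g\ge2$, the pullback of $\psi$ from $\cmbar_{g,\{i\}}$ is denoted $K_i$, and
$\cC^n$ is the $n$th fiber power of the universal curve over $\cm_g$.

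We use the following results.
\begin{enumerate}
\item[(A)] Pullback and pushforward by gluing and forgetful maps preserve
tautological classes. The fiber product of two gluing maps is a disjoint union of
spaces $\cmbar_\Gamma$ \cite[Appendix A]{gp}.
\item[(B)] For $g\ge2$, a tautological class of codimension at least $g$ is a sum
of pushforwards of tautological classes from the boundary divisors
\cite[Proposition 2]{fp1}.
\item[(C)] Every irreducible representation of $\fS_n$ occurring in
$R^*(\cmbar_{g,n})$ corresponds to a partition with at most $(2g-1+n)/2$ rows
\cite{fp2}.
\item[(D)] $H^j(\cmbar_{g,n})=0$ for odd $j\le 9$ \cite{ac,bfp}.
\item[(E)] For $g\le1$ the tautological ring maps isomorphically onto the even
cohomology \cite{ke,pe1}. For all $g$ and $n$, $H_{2k}(\cmbar_{g,n})$ is
tautological if $k\le7$ \cite[Theorem 1.5]{clp}. All even cohomology is
tautological if $g=2$ and $n<20$ \cite{pe3}, if $3\le g\le7$ and $2g+n\le17$, or
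if $(g,n)=(8,0)$ \cite[Theorem 7]{ca}.
\item[(F)] For $g=1,\dots,8$ the ring $A^*(\cm_{g,n})$ is finite-dimensional when
$n$ is at most $10,10,11,11,7,5,3,0$ respectively \cite{be,cl1,clp,cl2}. The Chow
ring of the hyperelliptic locus in $\cm_{g,n}$ is finite-dimensional when
$n\le2g+6$ \cite{cl3}.
\end{enumerate}

\subsection{Is a homologically trivial tautological class zero?}
The motivation of \cite{gv1} was the conjecture that $R^*(\cmbar_{g,n})$ is
Gorenstein, which would force $N_k(g,n)=0$ for every $k$. That conjecture is false
\cite{pt,pe3,ca}, but the counterexamples in those papers leave this consequence
open. Canning and Larson \cite{cl1} proved it for $g=2$, $n\le9$, and for
$3\le g\le7$, $2g+n\le14$. For arbitrary $g$ and $n$, generators in low dimension
are discussed in \cite[Section 5.11]{gv2}, and Canning, Larson and Payne proved
the surjectivity for $k\le7$ quoted in (E). The paper \cite{ckp} exhibits $Q$ as a
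likely counterexample. Theorem \ref{main} says that $Q$ accounts for the whole
kernel through dimension 8, and that it contributes nothing there in genus at
least 3. We do not prove that the pairing $R^k\times R_k\to\Q$ is perfect.

Our induction on the boundary is that of Arbarello and Cornalba \cite{ac}, as
developed in \cite{bfp,clp}, but we apply it to relations as well as to
generators. The initial cases are treated in Section \ref{diag} by a decomposition
of the diagonal in the manner of Bloch and Srinivas \cite{bs}. The stratifications
used there follow the method of \cite{cl1,cl2}, and the case $(5,8)$ is also
covered by work of Liu \cite{li}. Section \ref{top} deals with the cases at the
edge of Harer's vanishing range. Its use of Broaddus's generator of the Steinberg
module is modeled on \cite{cfp}, and the representation in Lemma \ref{fourteen}
already appears in \cite{ckp}. The last two steps of Section \ref{proof} are a
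Chow-theoretic counterpart of the description of holomorphic 17-forms by Canning,
Larson, Payne and Willwacher \cite{clpw}.

\begin{rem}\label{sharp}
If $Q\neq0$, then $N_9(g,13)\ne0$ for every $g\ge3$ (compare
\cite[Theorem 1.7]{ckp}). Indeed, Theorem \ref{main} for $k\le7$ shows that $Q$ is
minimal and is killed by each $\psi_i$. Consider the gluing map
$\xi:\cmbar_{2,14}\times\cmbar_{g-2,1}\to\cmbar_{g,13}$, and take
$y\in R_1(\cmbar_{g-2,1})$ with $\deg(\psi y)\neq0$, for instance a power of $\psi$.
In the excess intersection formula for $\xi^*\xi_*(Q\times y)$, every term but
$-Q\times\psi y$ involves $\psi_iQ$ or a boundary pullback of $Q$. So the
homologically trivial class $\xi_*(Q\times y)$ is nonzero.
\end{rem}

\section{A decomposition of the diagonal in low genus}\label{diag}

The induction starts from the following statement.

\begin{prop}\label{base}
Suppose $2\le g\le 8$, $2g+n\le18$ and $(g,n)\ne(2,14)$. Then a minimal,
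homologically trivial class $\alpha\in R^*(\cmbar_{g,n})$ is zero.
\end{prop}

Call a stack \emph{small} if its Chow groups are countable. Call a stack with an
action of $\fS_n$ \emph{almost small} if the isotypic components of its Chow
groups are countable for all partitions with at most nine rows.

\begin{lem}\label{small}
For $(g,n)$ as in Proposition \ref{base}, $\cm_{g,n}$ is almost small.
\end{lem}

\begin{proof}[Proof of Proposition \ref{base}]
Let $e\in\Q[\fS_n]$ be the central idempotent of the partitions with at most nine
rows. By (C), $e\alpha=\alpha$. Let $U\subset X$ be the coarse spaces of
$\cm_{g,n}\subset\cmbar_{g,n}$. By Lemma \ref{small}, all of $eA_*(U)$ is defined
over a countable algebraically closed field $F\subset\C$. If $Z\subset X$ is an
$F$-subvariety, then $F(Z)$ embeds in $\C$ over $F$. Extension of scalars is
injective on Chow groups, so $eA_*(U_{F(Z)})=eA_*(U_F)$. Hence a class in
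$eA_*(U\times Z)$ defined over $F$ is the sum of a product $a\times[Z]$ and a class
supported over a smaller closed subset of $Z$. Here $e$ acts on the first factor.
Noetherian induction now gives
$$e[\Delta_X]=\sum a_i\times b_i+\Theta,$$
with $\Theta$ supported on $(X\setminus U)\times X$.

Apply this correspondence to $\alpha$. The left side gives $\alpha$, and the
products give zero because $\alpha$ is homologically trivial. Finally $\Theta$ is
pushed forward from the spaces $\cmbar_\Gamma\times X$, so it acts through the
boundary pullbacks and kills every minimal class.
\end{proof}

The rest of this section proves Lemma \ref{small}. By (F), the pairs to be
treated are
$$(2,11),\ (2,12),\ (2,13),\ (3,12),\ (5,8),\ (6,6),\ (7,4),\ (8,1),\ (8,2).$$

\subsection{}\label{general}
Smallness passes to open substacks, to images under proper surjections, and to
affine and Grassmann bundles. A stack stratified by finitely many small stacks is
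small. Almost smallness has the same properties for equivariant constructions.

If a linear algebraic group $G$ acts on a small scheme $Z$, then $[Z/G]$ is small.
By the above it suffices to check this for a maximal torus $T$. In that case
$A_*(Z)$ is the quotient of $A_*([Z/T])$ by the Chern classes of characters, and we
conclude by descending induction on dimension.

Let $C$ be a smooth irreducible curve on a smooth projective rational surface $S$,
and let $D$ be a reduced divisor on $C$. As $H^1(\cO_S)=H^2(\cO_S)=0$, we have
$H^2(S,I_D(C))=0$ and
\begin{equation}\label{indep}
H^1(S,I_D(C))\cong H^1(C,\cO_C(C-D))\cong H^0(C,K_S|_C+D)^\vee .
\end{equation}
Where this group vanishes, the linear systems $|I_D(C)|$ form a projective bundle
as $S$ and $D$ vary. It vanishes if $\deg D<-K_S\cdot C$.

For example, a trigonal curve of genus $g\ge5$ lies canonically on a Hirzebruch
surface $S$, with $-K_S\cdot C=g+8$. For $n<g+8$, each Maroni stratum in
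$\cm_{g,n}$ is therefore of the form $[Z/G]$, where $Z$ is open in a projective
bundle over an open subset of $S^n$. So the trigonal locus is small.

\subsection{}\label{elliptic}
Let $\cE\to\cm_{1,1}$ be the universal elliptic curve. For $m\le9$ the fiber power
$\cE^m$ is small, by (F). We claim that it is almost small for every $m$.

The relative Chow motive of $\cE$ is $\mathbf 1\oplus h\oplus\mathbb L$, with
$\operatorname{Sym}^2h\cong\mathbb L$ and $\operatorname{Sym}^3h=0$ \cite{ku}. The
Schur functor $S_\mu h$ therefore vanishes unless $\mu$ has at most two columns. If
these have lengths $a\ge b$, then
$S_\mu h\cong\wedge^{a-b}h\otimes\mathbb L^b$. For $a\le9$ this is a twist of a
summand of the motive of $\cE^9$, so its Chow groups are countable. For $a\ge10$ it
contributes to $A_*(\cE^m)$ only through representations of $\fS_m$ whose
partitions contain $\mu$, and these have at least ten rows. This proves the claim.

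Next, the bielliptic locus in $\cm_{g,n}$ is small for $g\ge6$ and $1\le n\le6$.
Pass to the finite cover on which a bielliptic involution is chosen, and stratify
by the set of conjugate pairs of markings. Dropping one point of each pair, we may
assume that the markings have distinct images $e_1,\dots,e_m$ on the quotient $E$.
The pointed cover is then given by a line bundle $L$ of degree $g-1$ on $E$,
vectors $y_i\in L_{e_i}$, and a section $s$ of $L^2$ with simple zeros and with
$s(e_i)=y_i^2$. These conditions on $s$ are independent, since $m<2g-2$. So the
stratum is open in a tower of affine bundles over the stack of
$(E,e_1,\dots,e_m,L)$. That stack is open in $\cE^m\times B\mathbb G_m$.

\subsection{}\label{plane}
Let $\cG$ be the stack of smooth $n$-pointed curves of genus $g$ together with a
base-point-free $g^2_d$ which is birational onto its image. We show that $\cG$ is
small if
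\begin{equation}\label{bound}
n<2g-2-d(d-6).
\end{equation}

For $\mathbf m=(m_1\ge\dots\ge m_r\ge2)$, let $\cG_{\mathbf m}$ be the locus where
the singular points of the plane curve, including the infinitely near ones, have
multiplicities $\mathbf m$. Let $B$ be the projective variety parametrizing
sequences $S\to\proj^2$ of $r$ point blow-ups, and let $E_1,\dots,E_r$ be the total
exceptional divisors. Consider the pairs, consisting of a point of $\cG$ and such a
sequence, for which the total transform of the plane curve minus $\sum m_iE_i$ is
effective. They form a stack which is proper over $\cG$, and whose image contains
$\cG_{\mathbf m}$.

Perform the blow-ups in order. The difference of divisors remains the strict
transform until some center has multiplicity greater than $m_i$. If this happens,
the multiplicity sequence of the curve is lexicographically greater than
$\mathbf m$. If it does not, the final strict transform has arithmetic genus $g$, so
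it is smooth and the sequence is $\mathbf m$. It follows that the $\cG_{\mathbf m}$
stratify $\cG$. It also follows that $\cG_{\mathbf m}$ is a proper image of
$[Z/PGL_3]$, where $Z$ parametrizes a surface $S$ in $B$, a smooth irreducible curve
$C\in|dH-\sum m_iE_i|$, and $n$ distinct points of $C$. Now
$$-K_S\cdot C=3d-\sum m_i\ge 3d-\sum m_i(m_i-1)=2g-2-d(d-6)>n.$$
By \eqref{indep}, $Z$ is open in a projective bundle over an open subset of the
$n$th fiber power of the universal surface over $B$.

Over any base $Y\to B$, the universal surface is stratified by open subsets of
$Y\times\proj^2$ and of $\proj^1$-bundles over $Y$. By induction $B$ and the fiber
powers are small, and hence so is $\cG$.

\subsection{}
Take $(g,n)=(6,6)$, $(7,4)$, $(8,1)$ or $(8,2)$. The hyperelliptic, trigonal and
bielliptic loci are small. Stratify their complement by the least degree $d$ of a
$g^2_d$. A net of least degree has no base points. If $d\le7$ it is birational, for
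otherwise it would be a double or triple cover of a conic, or a double cover of a
cubic. The stratum is then a proper image of an open substack of $\cG$. We have
$d\le6$ in genus 6 and $d\le7$ in genus 7. Inequality \eqref{bound} holds in these
cases, and also for $d\le 7$ in genus 8.

There remain the curves of genus 8 with no $g^2_7$. By Mukai \cite{mu} (see also
\cite{cl2}), their moduli stack is the quotient by $PGL_6$ of the variety of linear
spaces $\proj^7\subset\proj^{14}$ meeting $G(2,6)$ transversally. Two distinct
points are linearly independent. So with $n\le2$ markings we obtain a quotient of an
open subset of a Grassmann bundle over an open subset of $G(2,6)^n$, which is small.

For $(5,8)$, only complete intersections of three quadrics in $\proj^4$ need to be
considered. The divisor $D$ of marked points imposes independent conditions on
quadrics unless $H^1(2K_C-D)\ne0$, that is, unless $D\sim K_C$. The locus
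$D\not\sim K_C$ is thus a quotient of an open subset of a Grassmann bundle over an
open subset of $(\proj^4)^8$. If $D\sim K_C$, then $D$ spans a hyperplane, which we
may fix. The eighth point is determined by the curve and the other seven, and those
seven impose independent conditions. The same description applies, with
$(\proj^3)^7$ in place of $(\proj^4)^8$. So $\cm_{5,8}$ is small.

\subsection{}\label{odd}
In genus 2, the hyperelliptic involutions $\iota_1,\dots,\iota_n$ of the factors act
on $\cC^n$, and their product acts trivially on Chow groups. For odd $n$, it follows
that $A_*(\cC^n)$ is the sum over $i$ of the $\iota_i$-invariants. Moreover
$\cC^n/\iota_i$ is a conic bundle over $\cC^{n-1}$. So for odd $n$, if $\cC^{n-1}$ is
small or almost small, then so is $\cC^n$. As $\cC^m$ is stratified by $\cm_{2,m}$
and spaces with fewer markings, $\cm_{2,11}$ is small, and the case $(2,13)$ reduces
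to $(2,12)$.

\subsection{}
We treat $(3,12)$ and $(2,12)$ together. In genus 3 the hyperelliptic locus is small
by (F). Its complement parametrizes smooth quartics $C\subset S=\proj^2$ with $r=12$
marked points.

In genus 2, let $\fS_2$ exchange the last two markings. An irreducible
representation of $\fS_{12}$ with at most nine rows has nonzero $\fS_2$-invariants,
and its constituents under $\fS_{10}$ have at most nine rows. So it suffices to show
that $\cm_{2,12}/\fS_2$ is almost small for $\fS_{10}$. The locus
$p_{11}+p_{12}\sim K_C$ is small by \ref{odd}. On its complement,
$|K_C+p_{11}+p_{12}|$ maps $C$ onto a quartic with one node $q$, and $r=10$ marked
points remain. Let $S$ be the blow-up of $\proj^2$ at $q$.

In both cases $-K_S\cdot C=r$. Put $D=p_1+\dots+p_r$. By \eqref{indep}, the open
locus $D\not\sim-K_S|_C$ is small. On its complement, $D$ is cut out by a unique
member of $|-K_S|$, since $H^i(S,-K_S-C)=0$ for $i=0,1$. Thus there is a unique cubic
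$E$ meeting the quartic in $D'$, where $D'=D$ in genus 3 and $D'=2q+D$ in genus 2.
The cubic is smooth at the points of $D'$, hence reduced, and
$\cO_E(D')\cong\cO_E(4)$. Conversely, given such $E$ and $D'$, the quartics
containing $D'$ form a vector space of dimension 4. In genus 2, those which are
singular at $q$ form a hyperplane in it. Our locus is therefore open in a projective
bundle over the stack of pairs $(E,D')$ modulo $PGL_3$.

There are finitely many orbits of reduced singular cubics. For each of them, every
component of the smooth locus maps isomorphically onto a component of
$\operatorname{Pic}E$, which is $\mathbb G_m$ or $\mathbb G_a$. So $p_1$ is determined
by the other points, and the possible $D'$ form a finite disjoint union of open
subsets of affine spaces. This part is small.

If $E$ is smooth, we pass to a finite cover by choosing a flex as origin. We obtain
an open substack of
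$$\Big\{\sum p_i=0\Big\}\subset\cE^{12}\qquad\text{or}\qquad
\Big\{2q+\sum p_i=0\Big\}\subset\cE^{11}.$$
Each of these is the image of $\cE^r$ under a proper $\fS_r$-equivariant map: take
$p_i=12x_i-\sum x_j$ in the first case, and $p_i=2x_i$, $q=-\sum x_j$ in the second.
By \ref{elliptic} this part is almost small. Lemma \ref{small} is proved. \qed

\section{The top cohomology of $\cm_{g,n}$}\label{top}

Let $g\ge2$. Let $\V$ be the local system on $\cm_g$ with fiber $H^1(C)$, and
$\V_\lambda$ the irreducible symplectic local system of weight $|\lambda|$. Harer
\cite{ha} proved that $H^p(\cm_g,\W)=0$ for $p>4g-5$ and every rational local system
$\W$. The fibers of $f:\cm_{g,n}\to\cm_g$ have no cohomology above degree $n+1$.
Also $H^{4g-5}(\cm_g)=0$ \cite{cfp,mss}. Hence the Borel--Moore homology satisfies
\begin{equation}\label{harer}
H_i^{\BM}(\cm_{g,n})=0\quad\text{if $i<2g-2+n$, or if $n\le1$ and $i<2g$.}
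\end{equation}

\begin{lem}\label{parity}
If the hyperelliptic involution acts on $\W$ by $-1$, then $H^{4g-5}(\cm_g,\W)=0$.
\end{lem}

\begin{proof}
By \cite{ha}, this group is the space of coinvariants of $\mathrm{St}\otimes\W$ under
the mapping class group, where $\mathrm{St}$ is the reduced homology of the curve
complex in degree $2g-2$. Broaddus \cite{br} showed that $\mathrm{St}$ is generated as
a module by the following class $\phi$. Take simple loops $c_1,\dots,c_{2g}$ which
meet only at a base point, and such that $c_i$ crosses $c_j$ there exactly when
$|i-j|=1$. Then $\phi$ is represented by a map $\Phi$ from the boundary of the
simplex on $\{1,\dots,2g\}$ to the curve complex. This map sends the barycentric
simplex $I_1\subset\dots\subset I_r$ into the simplex spanned by the essential
boundary curves of regular neighborhoods of the sets $\bigcup_{i\in I_s}c_i$.

As free curves the $c_i$ form a chain, so some hyperelliptic involution $\iota$ fixes
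all their isotopy classes. For a proper nonempty subset $I$, let $L_I$ be the full
subcomplex on the curves having geometric intersection number zero with $c_i$ for all
$i\in I$. This is a cone: as apex one can take any essential boundary curve of a
neighborhood of these members of the chain. Both $\Phi$ and $\iota\Phi$ send
$I_1\subset\dots\subset I_r$ into $L_{I_1}$. By the carrier lemma they are homotopic,
so $\iota\phi=\phi$. In the coinvariants we get
$\phi\otimes w=\iota\phi\otimes\iota w=-\phi\otimes w$, and these elements span.
\end{proof}

The Leray spectral sequence of $f$ is a spectral sequence of mixed Hodge structures.
The local system $R^qf_*\Q$ has weights at least $q$, and its part of weight $q$ has
as fiber the image of $H^q(C^n)$. Its graded piece of weight $w$ is a sum of Tate
twists of systems $\V_\lambda$, with $|\lambda|\le n$ and $|\lambda|\equiv w\pmod 2$.
The group $H^p$ of such a piece has weights at least $p+w$.

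\begin{lem}\label{edge}
Let $n\ge2$ and $j=4g-4+n$. If $n$ is even, then $W_jH^j(\cm_{g,n})=0$. If $n$ is odd,
then
$$W_{j+1}H^j(\cm_{g,n})=K_1\cdot\pi_1^*W_{j-1}H^{j-2}(\cm_{g,n-1}).$$
\end{lem}

\begin{proof}
Put $\W=R^{n+1}f_*\Q$, so that $H^j(\cm_{g,n})=H^{4g-5}(\cm_g,\W)$. By Lemma
\ref{parity}, the graded pieces of $\W$ of odd weight contribute nothing. This proves
the first statement. For odd $n$, it shows that $W_{j+1}H^j$ lies in the image of
$H^{4g-5}(\cm_g,W_{n+1}\W)$.

Let $\omega\in H^2(C)$ be the class of a point, and let $a\in H^1(C)$. The classes
$$\omega_i\omega_l=\Delta_{il}\,\omega_i,\qquad
\omega_ia_l+a_i\omega_l=\Delta_{il}\,a_i$$
vanish off the diagonals of $C^n$. A monomial of degree $n+1$ has either at least two
factors $\omega$, or exactly one and all other factors of degree 1. So off the
diagonals it is a multiple of $\omega_1$. Thus $K_1\pi_1^*$ maps the local system with
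fiber $H^{n-1}(C^{n-1})$ onto $W_{n+1}\W$. The functor $H^{4g-5}(\cm_g,-)$ is right
exact, so $W_{j+1}H^j$ lies in the image of $H^{j-2}(\cC^{n-1})$ under $K_1\pi_1^*$.
This map factors through $H^{j-2}(\cm_{g,n-1})$, and we conclude by strictness.
\end{proof}

\begin{lem}\label{fourteen}
The $\fS_{14}$-module $\gr^W_{18}H^{17}(\cm_{2,14})$ is either zero or the irreducible
representation $[2^7]$.
\end{lem}

\begin{proof}
On $\cm_2$, local systems of odd weight have no cohomology. So only two terms of the
spectral sequence can contribute in weight 18:
$$H^2(\cm_2,\gr^W_{16}R^{15}f_*\Q)\qquad\text{and}\qquad H^3(\cm_2,W_{14}R^{14}f_*\Q).$$
Since $\cm_2$ has the cohomology of a point, we need only consider constituents
$\V_{a,b}$ with $m=a+b$ even and $2\le m\le14$.

The first term involves $W_{m+2}H^2(\cm_2,\V_{a,b})$. By \cite[Lemma 3.1]{clp} this
is a quotient of $W_{m+2}H^{m+2}(\cm_{2,m})$, which is tautological by (E) and hence
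zero by (B).

The second term involves the dual of $\gr^W_{m+2}H^3_c(\cm_2,\V_{a,b})$. The locus
$\cA_2\setminus\cm_2$ is covered by $\cm_{1,1}\times\cm_{1,1}$. There $\V_{a,b}$
splits into Tate twists of systems $\V_i\boxtimes\V_l$ with $i+l\le14$. A class of
weight $m+2$ in $H^2_c$ would require cusp forms of weights $i+2$ and $l+2$, hence
$i,l\ge10$. So our group injects into $\gr^W_{m+2}H^3_c(\cA_2,\V_{a,b})$. By
\cite[Theorem 2.1]{pe2}, the latter vanishes for $a\ne b$. For $a=b$, its dimension is
the number of normalized cuspidal eigenforms of level one and weight $2a+4$ with
vanishing central $L$-value. The forms of weights 12 and 16 are positive on the
imaginary axis, so their central values are nonzero. Only $a=b=7$ remains, with
dimension one. By Schur--Weyl duality, the multiplicity space of $\V_{7,7}$ in
$H^{14}(C^{14})$ is $[2^7]$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

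Order the pairs $(g,n)$ lexicographically. The vertices of a stable graph of type
$(g,n)$ with at least one edge have types preceding $(g,n)$. Inductions on $(g,n)$
refer to this order.

\subsection{}\label{surj}
We begin with surjectivity. By (E) we may take $k=8$ and $g\ge2$. By (D), the
K\"unneth formula and induction, the homology classes of degree 16 pushed forward from
the boundary divisors are tautological. The quotient of $H_{16}(\cmbar_{g,n})$ by these
classes is $W_{-16}H^{\BM}_{16}(\cm_{g,n})$. This group vanishes by \eqref{harer} if
$2g+n\ge19$ or $g\ge9$, and by Lemma \ref{edge} if $2g+n=18$ and $n\ge2$. The other
cases are covered by (E), except for $(8,1)$. There the Borel--Moore group is
$$H^{28}(\cm_{8,1})=H^{28}(\cm_8)\oplus H^{27}(\cm_8,\V)\oplus H^{26}(\cm_8)(-1).$$
The first two summands vanish by Harer's theorem and Lemma \ref{parity}. The pure part
of the third is tautological by (E), and so vanishes by (B).

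Using (D) again, $H_{2k}(\cmbar_\Gamma)$ is tautological for all $\Gamma$ and all
$k\le8$.

\subsection{}\label{relations}
Let $k\le8$, and let $\partial$ be the boundary of $\cmbar_{g,n}$. Let $Y\to\partial$ be
the disjoint union of the $\cmbar_\Gamma$ over graphs with one edge. Write
$B_k\subset N_k(g,n)$ for the pushforward of the homologically trivial classes in
$R_k(Y)$. By the K\"unneth formula, those classes are spanned by exterior products
having a factor in some $N_{k'}(g',n')$ with $k'\le k$.

Both $Y$ and $Y\times_\partial Y$ are smooth and proper. By \cite[8.2.5]{de} the
sequence
$$H_{2k}(Y\times_\partial Y)\longrightarrow H_{2k}(Y)\longrightarrow
W_{-2k}H_{2k}(\partial)\longrightarrow0$$
is exact, the first map being the difference of the two pushforwards. The first two
groups are tautological, by (A) and \ref{surj}. So if $z\in R_k(Y)$ has class zero in
$H_{2k}(\partial)$, then $z$ is the sum of a homologically trivial class and a
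difference of pushforwards from $R_k(Y\times_\partial Y)$. That difference maps to zero
in $A_k(\cmbar_{g,n})$. Pushing forward tautological representatives therefore gives a
well-defined $\fS_n$-equivariant map
$$W_{-2k}H_{2k}(\partial)\longrightarrow R_k(\cmbar_{g,n})/B_k.$$
If $g\ge2$ and $2g+n\ge18$, it is surjective by (B). Composing with the connecting map
of the pair $(\cmbar_{g,n},\partial)$, and using strictness, we then obtain a surjection
\begin{equation}\label{beta}
\beta:\gr^W_{-2k}H^{\BM}_{2k+1}(\cm_{g,n})\longrightarrow N_k(g,n)/B_k.
\end{equation}

\subsection{}\label{seven}
We show that $N_k(g,n)=0$ for all $k\le7$, by induction on $(g,n)$. By (E) we may take
$g\ge2$. The inductive hypothesis gives $B_k=0$, and with (A) it shows that every class
in $N_k(g,n)$ is minimal. In the range of Proposition \ref{base} we are done. Outside
that range $2g+n\ge18$, and the source of \eqref{beta} vanishes by \eqref{harer}.

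Consequently every class in $N_8(g,n)$ is minimal, and is killed by every tautological
divisor class. In particular $N_8(g,n)=0$ in the range of Proposition \ref{base}. This
range includes $(2,n)$ for $n\le13$, and $(3,12)$.

\subsection{}
For $(g,n)=(2,14)$ we now have $B_8=0$. By \eqref{beta} and Lemma \ref{fourteen},
$N_8(2,14)$ is a quotient of $[2^7]$. The class $Q$ is a combination of boundary strata
which vanishes in $H_{16}(\cmbar_{2,14})$ but not in $H_{16}(\partial)$
\cite[Theorem 1.2 and Section 1.5]{ckp}. Hence $Q=\beta(u)$ with $u\ne0$. The source of
$\beta$ is irreducible, so $N_8(2,14)=\cK$.

\subsection{}\label{reduce}
The remaining pairs with $g\ge2$ have $2g+n\ge19$ or $g\ge9$. If $2g+n\ge20$ or $g\ge9$,
then $N_8(g,n)=B_8$ by \eqref{harer} and \eqref{beta}. If $2g+n=19$ and $g\le8$, we claim
that
\begin{equation}\label{nineteen}
N_8(g,n)=B_8+K_1\cdot\pi_1^*N_8(g,n-1).
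\end{equation}
By Lemma \ref{edge}, any $u\in W_{-16}H^{\BM}_{17}(\cm_{g,n})$ equals $K_1\pi_1^*u'$ for
some $u'\in W_{-16}H^{\BM}_{17}(\cm_{g,n-1})$. Represent the boundary of $u'$ by a
tautological cycle $z'$ on the boundary divisors of $\cmbar_{g,n-1}$. Its pushforward
$\alpha'$ lies in $N_8(g,n-1)$. The connecting map commutes with pullback and with
multiplication by $K_1$. So the tautological boundary cycle $K_1\pi_1^*z'$ represents the
boundary of $u$, and $\beta(u)=K_1\pi_1^*\alpha'$, as claimed.

\subsection{}\label{genustwo}
We now determine $N_8$ in genus 2. For a finite set $T$, put
$X=\cmbar_{2,T\sqcup\{\star\}}$ and $Z=\cmbar_{2,T\sqcup\{i,j\}}$. Let $\sigma:X\to Z$
attach at $\star$ a rational curve carrying $i$ and $j$. For
$y\in N_8(2,T\sqcup\{\star\})$, write $y[i]$ for $y$ with $\star$ renamed $i$. We claim
that
\begin{equation}\label{leibniz}
\sigma_*y=\tfrac12K_j\,\pi_j^*y[i]+\tfrac12K_i\,\pi_i^*y[j]
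-\tfrac14K_iK_j\,\pi_i^*\pi_j^*\pi_{\star*}y.
\end{equation}

The difference of the two sides is $\Theta_*y$, for an evident class $\Theta$ of
codimension 2 on the fiber product of $X$ and $Z$ over $\cmbar_{2,T}$. Classes supported
over the boundary of $\cmbar_{2,T}$ kill the minimal class $y$, so we may work over
$\cm_{2,T}$. There $X$ is the universal curve, and $Z$ is the blow-up of its fiber square
along the sections $(p_t,p_t)$, $t\in T$. On the fiber cube of the universal curve of
genus 2 one has the relation \cite{ta}
$$\Delta_{\star ij}=\tfrac12(K_j\Delta_{\star i}+K_i\Delta_{\star j}+K_\star\Delta_{ij})
-\tfrac14(K_iK_j+K_\star K_i+K_\star K_j).$$
So the pushforward of $\Theta$ to the fiber cube is
$K_\star(\frac12\Delta_{ij}-\frac14K_i-\frac14K_j)$. By the blow-up formula, $\Theta$
differs from the pullback of this class by $\sum_t\theta_tE_t$. Here the $E_t$ are the
exceptional divisors on $Z$, and the $\theta_t$ are divisor classes on $X$. Thus $\Theta$
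is a sum of products $\theta\zeta$ with $\theta\in A^1(X)$ and $\zeta\in A^1(Z)$. Divisor
classes are tautological, so $\theta y=0$ by \ref{seven}. This proves \eqref{leibniz}.

Let $x\in\cK$, and let $s_1,\dots,s_{14}$ be distinct elements of a marking set $I$.
Define
$$x(s_1,\dots,s_{14})=\pi^*x\cdot\prod_{c\in I\setminus\{s_1,\dots,s_{14}\}}\tfrac12K_c
\ \in N_8(2,I),$$
where $\pi:\cmbar_{2,I}\to\cmbar_{2,14}$ remembers $s_1,\dots,s_{14}$ in this order.
Pushing forward by $\pi_c$ gives the same expression for $I\setminus\{c\}$ if $c$ is not
among the $s_l$. Otherwise it gives zero, because $N_8(2,13)=0$. So \eqref{leibniz} says
that
\begin{equation}\label{rule}
\sigma_*x(\dots,\star,\dots)=x(\dots,i,\dots)+x(\dots,j,\dots),
\end{equation}
and that $\sigma_*x(s_1,\dots,s_{14})=x(s_1,\dots,s_{14})$ if $\star$ is not among the
$s_l$.

In genus 2, the space $B_8$ is spanned by classes obtained from $N_8(2,m)$, $m<n$, by
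attaching a fixed rational tail. Each such attachment is a composition of maps
$\sigma_*$. By \ref{reduce} and induction, the classes $x(s_1,\dots,s_{14})$ span
$N_8(2,n)$. For a set $A$ of fourteen markings, let $\cK_A$ be the span of those with
$\{s_1,\dots,s_{14}\}=A$. Pushforward to $\cmbar_{2,A}$ identifies $\cK_A$ with $\cK$, and
kills $\cK_{A'}$ for $A'\ne A$. Hence $N_8(2,n)=\bigoplus_A\cK_A$, as the theorem asserts.

\subsection{}
It remains to show that $N_8(g,n)=0$ for $g\ge3$. We use induction on $(g,n)$. The last
term in \eqref{nineteen} then vanishes, so by \ref{seven} and \ref{reduce} it suffices to
show that $B_8=0$. By the inductive hypothesis, $B_8$ is spanned by classes coming from a
vertex of genus 2. They arise from some $N_8(2,m)$ either by gluing two markings, or by
attaching a tautological zero-cycle. As $R_0\cong\Q$, that zero-cycle may be taken to be an
irreducible rational nodal curve. Attaching it amounts to attaching a fixed rational tail
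and then gluing pairs of markings. So it is enough to prove that the gluing map
$$\xi:\cmbar_{2,T\sqcup\{a,b\}}\longrightarrow\cmbar_{3,T}$$
kills $N_8(2,T\sqcup\{a,b\})$.

For $x\in\cK$, abbreviate $\xi_*x(s_1,\dots,s_{14})$ to $\langle s_1,\dots,s_{14}\rangle$.
By \ref{genustwo}, we must show that these symbols vanish. They are unchanged when $a$ and
$b$ are interchanged. Since $\cK$ is stable under $\fS_{14}$, an identity proved for all
$x$ remains valid when the fourteen positions are permuted. Below, $\bt$ denotes a list of
twelve distinct elements of $T$, and $c,d$ are further elements of $T$.

\emph{Exactly one of $a,b$ occurs.} Put the class $x(u,v,\bt)$ on a component of genus 2,
and join $u$ and $v$ to a three-pointed rational curve carrying $c$. The resulting class on
$\cmbar_{3,T}$ can be written as a pushforward by $\xi$ in two ways, by cutting the node at
$v$ or the node at $u$. By \eqref{rule},
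$$\langle a,b,\bt\rangle+\langle c,b,\bt\rangle
=\langle a,b,\bt\rangle+\langle a,c,\bt\rangle.$$
So $\langle c,a,\bt\rangle=\langle a,c,\bt\rangle$. The symbol is therefore unchanged when
$a$ is exchanged with any other entry, and hence under all permutations of its entries. It
vanishes, because $[2^7]$ has no invariants.

\emph{Neither $a$ nor $b$ occurs.} Now join $u$ to $v$ by a chain of two three-pointed
rational curves, the first carrying $c$ and the second carrying $d$. Apply \eqref{rule},
and omit the symbols just shown to vanish. Cutting the middle node gives
$\langle a,b,\bt\rangle+\langle c,d,\bt\rangle$, while cutting the node at $v$ gives
$\langle a,b,\bt\rangle$. So $\langle c,d,\bt\rangle=0$.

\emph{Both $a$ and $b$ occur.} If $|T|=12$, then $\langle a,b,\bt\rangle$ lies in
$N_8(3,12)$, which is zero by \ref{seven}. Suppose $|T|>12$, and let $c\in T$ be unused.
By induction on $|T|$, the symbol $\langle a,b,\bt\rangle$ vanishes on
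$\cmbar_{3,T\setminus\{c\}}$. At an entry $t$ of $\bt$, attach a rational curve carrying $t$
and $c$. By \eqref{rule}, the symbol on $\cmbar_{3,T}$ changes sign when $t$ is replaced by
$c$. Three such replacements transpose two entries, so $\langle a,b,\bt\rangle$ is
alternating in $\bt$. It vanishes, because the restriction of $[2^7]$ to $\fS_{12}$ does not
contain the sign representation. \qed

\end{document}
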